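\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\begin{document}

\title{Recurrence, orbit closures and invariant compact open sets: a short proof of Reid's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a group generated by a symmetric equicontinuous set $S$ of homeomorphisms of a locally compact zero-dimensional space.  A theorem of Reid, extending one of Auslander--Glasner--Weiss, gives six equivalent conditions on the action, among them recurrence, almost periodicity and closedness of the orbit closure relation.  We prove the whole theorem from first principles.  The main step is to cut a compact open set into layers and to map each layer continuously into the preceding one, using finitely many elements of $S$.  This removes the need for the Arzel\`a--Ascoli theorem, for equicontinuity of the powers of $S$, and for limits in the acting group.
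\end{abstract}

\section{Introduction}

Let a finitely generated group act on a compact metrizable zero-dimensional space.  J.~Auslander, E.~Glasner and B.~Weiss showed (\cite[Theorem~1.8]{AGW}) that three properties of such an action coincide: all points are recurrent, all points are almost periodic, and the orbit closure relation is closed.  C.~D.~Reid (\cite[Theorem~1.3]{Reid}) obtained a local form of this theorem, in which the space need only be locally compact and zero-dimensional, and the generating set need only be equicontinuous.  The purpose of this article is to give a short proof of Reid's theorem.  We use his terminology.

\begin{defn}\label{defn:main}
A locally compact space $X$ is called \defbold{zero-dimensional} when it is Hausdorff and its clopen sets form a base.  In such a space, every compact subset of an open set $O$ lies in a compact open subset of $O$.

Let $S \subseteq \Homeo(X)$ satisfy $1 \in S = S\inv$, and put $G = \langle S \rangle$.  We call $S$ \defbold{equicontinuous} if $X$ has a compatible uniformity with the following property: for each entourage $E$, each $x \in X$ has a neighbourhood $O$ such that $(sx,sy) \in E$ whenever $s \in S$ and $y \in O$.

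The \defbold{length} $|g|$ of $g \in G$ is the least $n \ge 0$ with $g \in S^n$, where $S^0 = \{1\}$.  For $g \neq 1$ put $K(g) = S^{|g|-1}g$.  A point $x$ is \defbold{$S$-recurrent} if, given a neighbourhood $O$ of $x$ and a net $(g_i)$ in $G$ with $|g_i| \to \infty$, one can find a subnet $(g_{i(j)})$ and elements $c_j \in K(g_{i(j)})$ of bounded length with $c_jx \in O$.  It is \defbold{almost periodic} if, given a neighbourhood $O$ of $x$, finitely many left translates of $\{h \in G \mid hx \in O\}$ cover $G$.  The last condition says exactly that $Gx \subseteq FO$ for some finite $F \subseteq G$.

The \defbold{orbit closure relation} is $R = \{(x,y) \in X \times X \mid y \in \overline{Gx}\}$.  The group acts \defbold{minimally} on an invariant set if each orbit in that set is dense in it.  For $V \subseteq X$ we write $V_\infty = \bigcap_{g \in G}gV$.
\end{defn}

The one substantial step is the construction of the point $x$ in the following statement.

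\begin{thm}\label{thm:point}
Suppose that $X$ is locally compact and zero-dimensional, and that $G$ is generated by an equicontinuous set $S \subseteq \Homeo(X)$ with $1 \in S = S\inv$.  If $V \subseteq X$ is compact open and $V_\infty$ is not open, then there is a point $x \in V \smallsetminus V_\infty$ that is not $S$-recurrent and whose orbit closure meets $V_\infty$.
\end{thm}

Reid's theorem then follows by routine arguments, none of which involves equicontinuity.

\begin{thm}[{Reid, \cite[Theorem~1.3]{Reid}}]\label{thm:main}
Take $X$, $S$ and $G$ as in Theorem~\ref{thm:point}.  Given an open set $U \subseteq X$, denote by $U^*$ the union of the compact $G$-invariant sets contained in $U$.  The six conditions below are equivalent.
\begin{enumerate}[(i)]
\item The set $U^*$ is open, and each of its points is $S$-recurrent.
\item The set $U^*$ is open, and each of its points is almost periodic.
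\item The set $V_\infty$ is open whenever $V \subseteq U$ is compact open.
\item If $x \in U$ and $y \in \overline{Gx} \cap U^*$, then $x \in \overline{Gy}$.
\item For some open set $W \supseteq U^*$, the set $R \cap (W \times W)$ is closed in $W \times W$.
\item The set $U^*$ is open and admits a quotient map $\phi$ onto a locally compact zero-dimensional space $Y$, such that $\phi$ is equivariant for the trivial action on $Y$, and $G$ acts minimally on every fibre.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:point} also gives the other theorem from the introduction of \cite{Reid}.

\begin{cor}[{Reid, \cite[Theorem~1.2]{Reid}}]\label{cor:open}
Take $X$ and $G$ as in Theorem~\ref{thm:point}, and let $O$ be an open set for which $O_\infty$ is compact.  Then $O_\infty$ fails to be open exactly when it meets the closure of an orbit lying outside it.
\end{cor}

\begin{rem}
The proof of Theorem~\ref{thm:main} in \cite{Reid} rests on two separate arguments.  For (iv)~$\Rightarrow$~(iii), the Arzel\`a--Ascoli theorem is used to show that certain families of translates are finite, so that their unions are compact (\cite[Lemma~2.3(ii), Corollary~2.4 and Lemma~2.5]{Reid}).  For (i)~$\Rightarrow$~(v) there is an argument with nets of shortest words, which needs equicontinuity of every $S^n$ on $U^*$ (\cite[Lemma~2.2]{Reid}).

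X.~Dai (\cite{DaiPre}, \cite{Dai}) gave another approach, through compactly generated groups, and deduced the case where $U = X$ and all orbit closures are compact (\cite[Theorem~8f]{DaiPre}).  He passes to the closure of $S$ in a function space, again using Ascoli's theorem.  He then forms cones as limits of the sets $K(g)$, proves that cones are thick, and compares $S$-recurrence with a second notion of recurrence defined by cones.  A related method, using horoballs, was developed for compact metric spaces by Donoso, Maass and Petite (\cite[Theorem~3.1 and Proposition~6.1]{DMP}).

We borrow from both Reid and Dai.  The layers $L_n$ below, and the fact that a generator takes a point down one layer, come from \cite[Lemma~2.5(i)]{Reid}, where the idea is traced to \cite{CM} and \cite{CRW}.  Reid also finds his point in a nested intersection of compact sets.  That a single point can both violate recurrence and have orbit closure meeting $V_\infty$ was observed, for compactly generated groups, by Dai (\cite[Lemma~2.5]{Dai}).  What we add is to turn the step from one layer to the next into a \emph{continuous map}, by choosing a finite subcover separately on each layer.  The nested sets are then compact simply because they are continuous images of compact sets, and non-recurrence can be read off from the definition.  None of the tools listed in the two preceding paragraphs is needed, and the hypothesis on $S$ can be weakened (Remark~\ref{rem:weak}).
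\end{rem}

\section{Proof of Theorem~\ref{thm:point}}

\begin{notn}
From now on $X$ is locally compact and zero-dimensional, $S \subseteq \Homeo(X)$ satisfies $1 \in S = S\inv$, and $G = \langle S \rangle$.  `Invariant' means $G$-invariant.  For $A \subseteq X$, $F \subseteq G$ and an entourage $E$, we put $FA = \bigcup_{f \in F}fA$ and $E[A] = \{y \in X \mid (a,y) \in E \text{ for some } a \in A\}$.
\end{notn}

Equicontinuity enters only through the following observation.

\begin{lem}[{See also \cite[Lemma~2.3(i)]{Reid}}]\label{lem:open}
If $S$ is equicontinuous and $A \subseteq X$ is compact open, then $A' = \{x \in X \mid Sx \subseteq A\}$ is a compact open subset of $A$.
\end{lem}

\begin{proof}
The set $A' = \bigcap_{s \in S}s\inv A$ is a closed subset of $A$, so it is compact.  For each $a \in A$ take an entourage $E_a$ with $E_a[E_a[a]] \subseteq A$.  Finitely many of the neighbourhoods $E_a[a]$ cover $A$, and the intersection $E$ of the corresponding entourages satisfies $E[A] \subseteq A$.  If $x \in A'$, then equicontinuity gives $Sy \subseteq E[Sx] \subseteq A$ for all $y$ near $x$.  Hence $A'$ is open.
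\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Define
\[
V_0 = V, \qquad V_{n+1} = \{z \in X \mid Sz \subseteq V_n\}, \qquad L_n = V_n \smallsetminus V_{n+1}.
\]
Thus $V_n = \{z \mid S^nz \subseteq V\}$, and these sets decrease to $V_\infty$.  By Lemma~\ref{lem:open}, all the sets $V_n$ and $L_n$ are compact open.  No layer $L_n$ is empty: otherwise the recursion would be stationary from $V_n$ onwards, and $V_\infty = V_n$ would be open.

If $z \in L_{n+1}$, then $Sz$ is contained in $V_n$ but not in $V_{n+1}$, so $Sz$ meets $L_n$.  The clopen sets $s\inv L_n$, for $s \in S$, therefore cover $L_{n+1}$.  Take a finite subcover $s_1\inv L_n, \dots, s_k\inv L_n$, and define
\[
f_n: L_{n+1} \to L_n, \qquad f_n(z) = s_iz \ \text{ for the least $i$ such that } s_iz \in L_n.
\]
The index $i$ is a locally constant function of $z$, so $f_n$ is continuous.  Consequently the sets $f_0f_1 \cdots f_{n-1}(L_n)$, for $n \ge 1$, form a decreasing sequence of nonempty compact subsets of $L_0$.  Let $x$ be a point of their intersection.  Then $x \in V \smallsetminus V_1$, and as $S = S\inv$, for every $n \ge 1$ there is $g_n \in S^n$ with $g_nx \in L_n \subseteq V_n$.

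The closed set $\overline{Gx}$ meets each of the nested compact sets $V_n$, so it meets $V_\infty$.  Moreover,
\[
S^{n-1}g_nx \subseteq S^{n-1}V_n \subseteq V_1.
\]
Since $x \notin V_1$, this shows that $g_n\inv \notin S^{n-1}$, so $|g_n| = n$.  The same inclusion now reads $K(g_n)x \subseteq V_1$.  Thus the definition of $S$-recurrence fails at $x$, for the sequence $(g_n)$ and the neighbourhood $X \smallsetminus V_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
If $O_\infty$ is open, its complement is closed, so it contains the closure of every orbit that it contains.  If $O_\infty$ is not open, choose a compact open set $V$ with $O_\infty \subseteq V \subseteq O$.  Then $V_\infty = O_\infty$, and Theorem~\ref{thm:point} supplies the required orbit.
\end{proof}

\section{Recurrence and orbit closures}

Fix an open set $U \subseteq X$.  By its definition, $U^*$ is invariant, and for $x \in U^*$ the set $\overline{Gx}$ is compact and contained in $U^*$.

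We first deal with the implications that hold for every generating set.  The arguments are standard; compare \cite[Proposition~1.5]{AGW} and \cite[Section~3]{Reid}.

\begin{prop}\label{prop:general}
Whether or not $S$ is equicontinuous, the conditions of Theorem~\ref{thm:main} satisfy
\[
\mathrm{(iii)} \Rightarrow \mathrm{(vi)}, \qquad
\mathrm{(vi)} \Rightarrow \mathrm{(v)} \Rightarrow \mathrm{(iv)}, \qquad
\mathrm{(vi)} \Rightarrow \mathrm{(ii)} \Rightarrow \mathrm{(i)}.
\]
\end{prop}

\begin{proof}
(iii)~$\Rightarrow$~(vi).
Let $x \in U^*$ and let $O$ be open with $\overline{Gx} \subseteq O \subseteq U$.  Choosing a compact open set $V$ between $\overline{Gx}$ and $O$, and taking $C = V_\infty$, we find that
\begin{equation}\label{eq:base}
\text{there is a compact open invariant set $C$ with } \overline{Gx} \subseteq C \subseteq O.
\end{equation}
Any such $C$ lies in $U^*$, so $U^*$ is open.  If $y \in \overline{Gx}$ and $x \notin \overline{Gy}$, then \eqref{eq:base}, applied to $y$ and $U \smallsetminus \{x\}$, gives a neighbourhood of $y$ disjoint from $Gx$, which is absurd.  So the orbit closures partition $U^*$, and $G$ acts minimally on each of them.

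Let $\phi: U^* \to Y$ be the quotient map of this partition.  A compact open invariant set $C \subseteq U^*$ is a union of fibres, so $\phi(C)$ is compact and clopen.  These sets form a base of $Y$, by \eqref{eq:base} applied to preimages of open sets.  Points of $Y$ are closed because the fibres are closed, and together with the clopen base this makes $Y$ Hausdorff.  Hence $Y$ is locally compact and zero-dimensional.

\smallskip
(vi)~$\Rightarrow$~(v) and (ii).
Let $x \in U^*$.  The fibre through $x$ is closed in $U^*$ and has $Gx$ as a dense subset, so it equals $\overline{Gx}$.  On $U^* \times U^*$ the relation $R$ is thus given by $\phi(x) = \phi(y)$.  As $Y$ is Hausdorff, (v) holds with $W = U^*$.  If $O$ is an open neighbourhood of $x$, then by minimality its translates cover the compact set $\overline{Gx}$.  Finitely many of them suffice, which gives (ii).

\smallskip
(v)~$\Rightarrow$~(iv).
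Let $y \in \overline{Gx} \cap U^*$.  Since $W$ is an open neighbourhood of $y$, the point $y$ lies in the closure of $Gx \cap W$.  Fix $z \in Gx \cap W$.  Then $(Gx \cap W) \times \{z\} \subseteq R$, so (v) gives $(y,z) \in R$.  Thus the invariant set $\overline{Gy}$ contains $z$, and hence $x$.

\smallskip
(ii)~$\Rightarrow$~(i).
Let $O$ be a neighbourhood of an almost periodic point $x$.  Then $Gx \subseteq S^mO$ for some $m$.  Given $g \in G$ with $|g| > m$, write $g = ab$ with $|a| = |g|-m-1$ and $|b| = m+1$, and choose $t \in S^m$ with $tbx \in O$.  The element $c = tb = ta\inv g$ satisfies
\[
cx \in O, \qquad |c| \le 2m+1, \qquad c \in S^{|g|-1}g = K(g).
\]
In a net with $|g_i| \to \infty$, this applies to all terms from some index onwards.  So $x$ is $S$-recurrent.
\end{proof}

Theorem~\ref{thm:point} closes both chains of implications at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
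By Proposition~\ref{prop:general}, it is enough to show that if (iii) fails, then so do (iv) and (i).  Let $V \subseteq U$ be compact open with $V_\infty$ not open.  Take $x$ as in Theorem~\ref{thm:point}, and take $y \in \overline{Gx} \cap V_\infty$.  Since $V_\infty$ is compact and invariant, we have $\overline{Gy} \subseteq V_\infty \subseteq U^*$.  As $x \in U \smallsetminus V_\infty$, condition (iv) fails.  If $U^*$ is open, then it is an invariant neighbourhood of $y \in \overline{Gx}$, so it contains $x$.  As $x$ is not $S$-recurrent, condition (i) fails.
\end{proof}

\begin{rem}\label{rem:weak}
Since equicontinuity was used only in Lemma~\ref{lem:open}, Theorems~\ref{thm:point} and~\ref{thm:main} and Corollary~\ref{cor:open} remain true if it is replaced by the following hypothesis, which mentions no uniformity:
\[
\bigcap_{s \in S}sA \ \text{ is open for every compact open set } A \subseteq X.
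\]
This hypothesis is strictly weaker.  For example, it holds when $S$ is a group acting minimally, such as the full homeomorphism group of the Cantor set, because the intersection is then $\emptyset$ or $X$.  It is also preserved by finite unions.  Thus Theorem~\ref{thm:main} holds for $S = H_1 \cup \dots \cup H_k$, where $H_1,\dots,H_k$ are any groups of homeomorphisms that each satisfy (iii) with $U = X$.
\end{rem}

\end{document}
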